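# Protected Helical Edge States and Half-Integer End Charge in Bichromatic Chiral Optical Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helical edge states generally lose their protection when time reversal and spin conservation are both broken, as they are in the quantum spin Hall phase proposed for bichromatic chiral optical ladders. Here we prove that this phase is nevertheless protected. The ladder has an exact particle-hole symmetry that advances the superlattice phase by $\pi$ and survives arbitrary disorder in its couplings. This symmetry defines a $\mathbb Z_2$ index, which equals the parity of the spin Chern number whenever the latter exists. A symmetric termination can gap the edge if and only if the index is even. For incommensurate modulation, an odd index binds exactly half an atom, modulo one, to each end. For period three we obtain the complete half-filling phase diagram in closed form. The index and the edge protection extend to interactions of any strength that respect the symmetry and leave a unique gapped bulk ground state.

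---

Robust helical transport is one of the main goals of topological band engineering with ultracold atoms [1]. In a quantum spin Hall (QSH) insulator it normally rests on time reversal [2], which cold-atom proposals build in through spin-dependent gauge fields or lattices [3,4], or on a conserved spin component [5,6]. Without either symmetry a spin Chern number can still be defined [7,8]. It does not enforce gapless edge states, however, because the gap of the projected spin operator may close at the boundary in place of the energy gap [9,10]. A recent acoustic experiment obtained gapless helical states in this setting by separating the two channels in momentum [11]. Such a separation makes given edge states stable, but it does not guarantee that every termination has them.

Two-leg flux ladders offer a simple route to spin-orbit physics, with the legs acting as a pseudo-spin [12,13]. Guan *et al.* [14] added a tilt and a bichromatic potential to such a ladder. For a clean, noninteracting system with period three and weak rung tunnelling, they computed spin Chern numbers $(-1,+1)$ and helical edge states. They classified the phase as a time-reversal-broken QSH insulator in the sense of Ref. [9]. A related spinful superlattice was studied in Ref. [15]. This leaves open whether anything protects the edge states, whether the phase has a quantized observable, and how much spin flip it tolerates.

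In this Letter we answer these three questions without modifying the setup. We identify a symmetry of the ladder and prove a necessary and sufficient bulk criterion for a protected edge. We then solve the phase diagram, derive a quantized end charge, and include interactions. The index and the edge criterion require neither spin conservation nor periodicity along the ladder.

We consider spinless fermions on legs $A$ and $B$, with $\Psi_n=(c_{n,A},c_{n,B})^T$ and $\mathcal H=\sum\Psi_n^\dagger h_{nn'}\Psi_{n'}$, where

$$
\begin{aligned}
h_{n+1,n}&=h_{n,n+1}^\dagger=-J_ne^{i\phi_n\sigma_z},\\
h_{nn}&=-\Lambda_n\cos(\alpha_n+\theta)+\Delta_n\sigma_z-K_n\sigma_x .
\end{aligned}\tag{1}
$$

The leg hopping $J_n$, flux $2\phi_n$, rung hopping $K_n$, tilt $\Delta_n$ and modulation depth $\Lambda_n$ are arbitrary bounded real sequences, and the phases $\alpha_n$ are arbitrary. The *clean* ladder of Ref. [14] has constant couplings and $\alpha_n=2\pi\beta n$. We set the Fermi energy to zero. The ladder is *insulating* if, for some $g>0$, the spectrum of $h(\theta)$ avoids $(-g,g)$ for all $\theta$.

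Let $\mathcal K$ denote complex conjugation. The operator $i\sigma_y\mathcal K$ reverses all Pauli matrices and leaves $e^{i\phi_n\sigma_z}$ unchanged. The sign $(-1)^n$ reverses the leg hopping, and $\theta\to\theta+\pi$ reverses the modulation. Therefore

$$
\mathcal C\,h(\theta)\,\mathcal C^{-1}=-h(\theta+\pi),\qquad \mathcal C=(-1)^n\,i\sigma_y\mathcal K .\tag{2}
$$

We call any continuous $2\pi$-periodic family obeying Eq. (2) *symmetric*. Since $\mathcal C$ acts within each rung, a ladder cut between any two rungs remains symmetric.

When $\theta$ is read as the momentum of a synthetic dimension [16], Eq. (2) combines charge conjugation with a mirror and a half-period momentum shift. Related structures are known. Charge conjugation times a mirror can protect a helical edge [17]. A unitary momentum-space glide gives a $\mathbb Z_2$ invariant built from two Berry phases [18], and Eq. (5) below is modelled on that formula. The edge bands of that insulator can, however, be pushed out of the gap by a boundary potential. A sublattice symmetry that inverts the energy and shifts a momentum by $\pi$ also gives a $\mathbb Z_2$ classification of Bloch bands [19], but the tilt breaks the sublattice symmetry of the ladder. What we add is the link between Eq. (2) and the spin Chern number, together with exact consequences that hold beyond Bloch bands.

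To define the index we need a polarization that does not use periodicity. Let $\Pi$ project onto the rungs $n\ge1$, write $\tilde X=\Pi X\Pi$, and let $\simeq$ denote equality up to a trace-class operator. Call a bounded operator $X$ *local* if $[X,\Pi]\simeq0$. Local operators form a Banach algebra with norm $\|X\|+\|[X,\Pi]\|_1$. The algebra is closed under inversion, because $[X^{-1},\Pi]=-X^{-1}[X,\Pi]X^{-1}$. By contour integration of the resolvent, the Fermi projector of a gapped local Hamiltonian is local and depends continuously on the Hamiltonian.

For a local projector $r$ we have $\tilde r-\tilde r^2=\Pi r(1-\Pi)r\Pi\simeq0$. Moreover $e^{-2\pi i\tilde r}-1=f(\tilde r)(\tilde r-\tilde r^2)$ with $f$ entire. The Fredholm determinant

$$
e^{2\pi iP[r]}=\det e^{-2\pi i\tilde r}\tag{3}
$$

thus defines $P[r]$ modulo one, continuously in $r$. This is the entanglement form of the polarization [20]. For any projector $r'\simeq\tilde r$,

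$$
P[r]=\operatorname{Tr}(r'-\tilde r)\pmod 1 .\tag{4}
$$

Indeed, $\partial_s\ln\det(e^{-is\tilde r}e^{isr'})=i\operatorname{Tr}(r'-\tilde r)$, and integration up to $s=2\pi$ gives Eq. (4). The same argument shows that a trace-class difference of projectors has integer trace. One choice of $r'$ is the spectral projector of $\tilde r$ above $1/2$. Four properties follow from Eq. (4).

(a) $P[\mathcal Cr\mathcal C^{-1}]=P[r]$, since $\mathcal C$ commutes with $\Pi$ and the trace is real.

(b) $P$ is additive on mutually orthogonal projectors, so that $P[1-r]=-P[r]$. To see this, fix $r_1'$ and take for $r_2'$ the spectral projector above $1/2$ of $(1-r_1')\tilde r_2(1-r_1')\simeq\tilde r_2$.

(c) Moving the cut to the right across rung $n$ adds $\operatorname{tr}r_{nn}$ to $P$. Using the left half of the ladder in place of the right reverses the sign of $P$, because the two traces add up to the trace of a difference of projectors.

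(d) For periodic $r$, let $r'$ project onto the Wannier functions of the cells to the right of the cut. Then $-P$ is the sum of the Wannier centres of one cell, with position measured by the cell index. Up to a sign, $2\pi P$ is the Zak phase, and the winding number of $P[r(\theta)]$ is the Chern number [21]. Without periodicity we take this winding number as the definition of the Chern number.

Now let $p(\theta)$ be the Fermi projector of an insulating ladder, and let $P(\theta)$ be a continuous real branch of $P[p(\theta)]$. Equation (2) gives $\mathcal Cp(\theta)\mathcal C^{-1}=1-p(\theta+\pi)$. By (a) and (b),

$$
P(\theta)+P(\theta+\pi)=m\in\mathbb Z,\qquad \nu\equiv m \bmod 2 .\tag{5}
$$

By continuity, $m$ does not depend on $\theta$. A change of branch changes it by an even number, so $\nu$ is an invariant of gapped symmetric families. The excess density $\rho_n=\operatorname{tr}p_{nn}-1$ obeys $\rho_n(\theta+\pi)=-\rho_n(\theta)$, so (c) shows that $\nu$ is independent of the cut. Equation (5) also shows that $P(\theta)$ is $2\pi$-periodic with mean $m/2$. In particular, a full cycle pumps no net charge.

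We next relate $\nu$ to the spin Chern numbers. Let $\sigma_e$ be the pseudo-spin along any fixed axis, and suppose that $p\sigma_ep$ is invertible on the range of $p$ for all $\theta$. Its positive and negative parts split $p=p_\uparrow+p_\downarrow$ [8]. The corresponding polarizations $P_\uparrow$ and $P_\downarrow$ have winding numbers $C_\uparrow=-C_\downarrow$. *Whenever these spin Chern numbers exist,*

$$
\nu=C_\uparrow \bmod 2 .\tag{6}
$$

For the proof, put $\Sigma=p\sigma_ep+(1-p)\sigma_e(1-p)$ and $\Sigma'=\sigma_e-\Sigma$. Both families are symmetric. Since $\mathcal C$ exchanges the two blocks of $\Sigma$, both blocks are invertible, and the positive spectral projector of $\Sigma$ is

$$
p_\uparrow(\theta)+\mathcal Cp_\downarrow(\theta+\pi)\mathcal C^{-1}.
$$

Its polarization is $P_\uparrow(\theta)+P_\downarrow(\theta+\pi)$. Inserting this in Eq. (5) shows that the family $-\Sigma$ has index $m+C_\downarrow$ modulo two. On the other hand, the off-diagonal part of $\sigma_e^2=1$ reads $\Sigma\Sigma'+\Sigma'\Sigma=0$, so $(\Sigma+t\Sigma')^2\ge\Sigma^2$. Hence $\Sigma+t\Sigma'$, with $0\le t\le1$, is a gapped symmetric path to the on-site operator $\sigma_e$, whose index vanishes. Thus $m+C_\downarrow$ is even, which proves Eq. (6).

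Equation (6) gives explicit topological regions for every $\beta$, rational or not. For the clean ladder set $M=\sqrt{\Delta^2+K^2}$ and $\epsilon=|K\sin\phi|/M$, and quantize the spin along $(-K,0,\Delta)/M$. The spin-conserving part of $h$ consists of two Harper chains with hopping $J\sqrt{1-\epsilon^2}$ and modulation $\Lambda$, shifted by $\pm M$. The remainder is symmetric and has norm $2|J|\epsilon$. Suppose $M$ lies in a gap of this Harper spectrum, farther than $2|J|\epsilon$ from its edges. Then the ladder is insulating, and $\nu$ is the parity of the Chern number of that gap.

We turn to the edge. A *termination* is an operator $h_+(\theta)=\tilde h(\theta)+w(\theta)$ on the rungs $n\ge1$. Here $w$ is Hermitian, continuous in $\theta$, of arbitrary strength, and supported on finitely many rungs. *If $\nu=1$, every symmetric termination has a zero-energy edge state in each half cycle of $\theta$. If $\nu=0$, some symmetric termination has no state in $(-g/2,g/2)$ at any $\theta$.*

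Cutting the ladder is a finite-rank perturbation, so $h_+$ has finitely many levels in the bulk gap. Let $p_+$ project onto its negative energies. In the identity

$$
(z-h_+)^{-1}-\Pi(z-h)^{-1}\Pi=(z-h_+)^{-1}(h_+\Pi-\Pi h)(z-h)^{-1}\Pi
$$

the middle factor on the right has finite rank. Contour integration gives $p_+\simeq\tilde p$, and Eq. (4) shows that

$$
N(\theta)=\operatorname{Tr}[p_+(\theta)-\tilde p(\theta)]-P(\theta)\tag{7}
$$

is an integer. It is constant as long as $h_+$ has no zero mode, and it rises by one when an edge level crosses zero downwards. Suppose that $h_+$ is symmetric and has no zero mode at $\theta_0$. Then $p_+(\theta_0+\pi)=\Pi-\mathcal Cp_+(\theta_0)\mathcal C^{-1}$, so the trace in Eq. (7) changes sign over half a cycle. This gives $N(\theta_0)+N(\theta_0+\pi)=-m$, and hence

$$
N(\theta_0+\pi)-N(\theta_0)=\nu \pmod 2 .\tag{8}
$$

For $\nu=1$ the net number of levels crossing zero in the half cycle is odd, which proves the first statement. Each zero mode $\psi$ at $\theta_*$ has a partner $\mathcal C\psi$ at $\theta_*+\pi$ on the same end. The partner has exactly the opposite slope $dE/d\theta$ and the opposite pseudo-spin $\langle\boldsymbol\sigma\rangle$. The pair is therefore helical at any strength of the spin flip.

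For the second statement, choose the branch with $m=0$ and a half-ladder projector $p'(0)\simeq\tilde p(0)$. Let $G=[\dot p,p]$ be Kato's generator [22], which obeys $\dot p=[G,p]$. Solve $\dot u=\tilde Gu$ with $u(0)=1$, and set $p'(\theta)=u\,p'(0)\,u^\dagger$. Since

$$
\partial_\theta(u^\dagger\tilde pu)=u^\dagger\Pi\,[\,G(1-\Pi)p-p(1-\Pi)G\,]\,\Pi u\simeq0 ,
$$

the difference $p'-\tilde p$ is trace class and continuous in trace norm. In particular, $p_1=p'(\pi)$ and $p_2=\Pi-\mathcal Cp'(0)\mathcal C^{-1}$ satisfy $p_1\simeq p_2$. This forces $p'(0)$ to have infinite rank and corank. We may therefore add or remove finitely many orbitals so that $\operatorname{Tr}[p'(0)-\tilde p(0)]=P(0)$ exactly. Then

$$
\operatorname{Tr}(p_1-p_2)=P(\pi)+P(0)=0 .
$$

This trace equals the difference of the dimensions of the eigenspaces of $p_1-p_2$ with eigenvalues $\pm1$ [23]. We can thus exchange these two eigenspaces by a unitary. On their complement we use the unitary polar factor of $p_2p_1+(\Pi-p_2)(\Pi-p_1)$, which intertwines $p_1$ and $p_2$. Together they form a unitary $e^{i\Gamma}$, with $\Gamma$ compact, that maps $p_1$ to $p_2$.

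Conjugate $p'(\theta)$ by $e^{i\Gamma\theta/\pi}$ on $[0,\pi]$. The new family extends continuously to all $\theta$ through $p'(\theta+\pi)=\Pi-\mathcal Cp'(\theta)\mathcal C^{-1}$. The operator

$$
h'=(\Pi-p')\,|h|\,(\Pi-p')-p'\,|h|\,p'
$$

on the half ladder is symmetric and has no spectrum in $(-g,g)$. It differs from $\tilde h$ by a continuous family of compact operators. Truncating this difference to sufficiently many rungs preserves the symmetry and changes it by less than $g/2$, uniformly in $\theta$. The result is the required termination. By Eq. (6), *Eq. (2) protects the helical edge if and only if the spin Chern number is odd.*

To obtain the phase diagram, we evaluate $\nu$ for a clean ladder whose $\beta$ has denominator $q\ge2$. The antiunitary reflection $\mathcal R=(n\to-n)\mathcal K$ maps $h(\theta)$ to $h(-\theta)$. By (c), $P(\theta)+P(-\theta)-\rho_0(\theta)$ is then a constant integer, and averaging over $\theta$ shows that it equals $m$. Hence

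$$
\nu=2P(0)-\rho_0(0)\pmod 2 .\tag{9}
$$

The right side is an integer modulo two for any gapped local Hamiltonian that commutes with $\mathcal R$. It is therefore constant along deformations of $h(0)$ within that class.

Label by $O$ the rungs with $n$ divisible by $q$, and by $I$ the segments between them. We may assume that $h_{II}$ is invertible, after a small constant shift of $h(0)$ if necessary. With $L_t=1-t\,h_{II}^{-1}h_{IO}$, the path $L_t^\dagger h(0)L_t$ is gapped and commutes with $\mathcal R$. At $t=1$ it splits into isolated segments, which do not contribute to Eq. (9), and the chain $h_{OO}-h_{OI}h_{II}^{-1}h_{IO}$. Because of $\mathcal R$, the $2\times2$ Bloch matrix of this chain is real:

$$
S(\kappa)=S_0(\kappa)+S_x(\kappa)\sigma_x+S_z(\kappa)\sigma_z ,
$$

where $\kappa$ is the Bloch phase per cell. If $S$ is definite, the chain is full or empty, so $P=0$ and $\rho_0=\pm1$. If $S$ is indefinite, then $\rho_0=0$ and the Zak phase is $\pi$ times the winding number of the ellipse $(S_x,S_z)$. *Thus $\nu=1$ exactly when $S$ is definite or this ellipse encloses the origin.*

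For $\beta=1/3$ everything can be made explicit. We set $J=1$ and work with $-h$, which changes neither the gap nor the criterion just found. Define

$$
\lambda=\Lambda/2\ge0,\qquad R_0=\lambda^2+1,\qquad R_\phi=\lambda^2+\cos2\phi .
$$

The two leg blocks of the Bloch Hamiltonian are $B_\pm=H_\pm\mp\Delta$, where $H_\pm$ is the $3\times3$ Harper matrix at momentum $\kappa/3\mp\phi$. The full determinant is

$$
\begin{aligned}
D=\det(B_+B_--K^2)={}&\det B_+\det B_--K^2\operatorname{tr}(\operatorname{adj}B_+\operatorname{adj}B_-)\\
&+K^4\operatorname{tr}(B_+B_-)-K^6 .
\end{aligned}
$$

Chambers' relation [24] and the Cayley-Hamilton theorem give

$$
\begin{aligned}
\det B_\pm&=\pm\Delta(3R_0-\Delta^2)+2\cos(\kappa\mp3\phi)+2\lambda^3\cos3\theta,\\
\operatorname{adj}B_\pm&=H_\pm^2\pm\Delta H_\pm+\Delta^2-3R_0 .
\end{aligned}
$$

The required traces are

$$
\begin{aligned}
&\operatorname{tr}H_\pm=0,\qquad \operatorname{tr}H_\pm^2=6R_0,\qquad \operatorname{tr}H_+H_-=6R_\phi,\\
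&\operatorname{tr}H_\pm^2H_\mp=6\cos(\kappa\mp\phi)+6\lambda^3\cos3\theta,\\
&\operatorname{tr}H_+^2H_-^2=12R_0^2+6R_\phi^2-6\sin^22\phi .
\end{aligned}
$$

Collecting terms, we find $D=4(\lambda^3\cos3\theta+\cos3\phi\cos\kappa)^2-W(\sin\kappa)$, with

$$
\begin{aligned}
W(y)={}&[\Delta(3R_0-M^2)+2y\sin3\phi]^2\\
&+K^2[(3R_\phi-M^2)^2+12\sin^2\!\phi\,(\lambda^2-\cos^2\!\phi)-16\Delta y\sin^3\!\phi].
\end{aligned}\tag{10}
$$

If $D$ never vanishes, Eq. (2) forces three of the six bands to be negative, so $D<0$. Maximizing $D$ over $\theta$, *the ladder is insulating if and only if*

$$
W(\sin\kappa)>4\big(\lambda^3+|\cos3\phi\cos\kappa|\big)^2\quad\text{for all }\kappa .\tag{11}
$$

For the index, put $T=e^{i\phi\sigma_z}$, $Y=K\sigma_x-\Delta\sigma_z-\lambda$, $\bar Y=\operatorname{adj}Y$ and $\eta=\det Y=\lambda^2-M^2$. A two-rung segment has determinant

$$
\delta=\eta^2+1-2(\lambda^2+\Delta^2+K^2\cos2\phi).\tag{12}
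$$

Inverting the segment gives

$$
\begin{aligned}
\delta\,S={}&\delta\,(Y+3\lambda)-T^\dagger(\eta\bar Y-T^\dagger YT)T-T(\eta\bar Y-TYT^\dagger)T^\dagger\\
&-\big[e^{-i\kappa}\,T(T-\bar YT\bar Y)T+\text{h.c.}\big].
\end{aligned}
$$

With $\mathbf v=(1,\cos\kappa,\sin\kappa)$, its components are $\delta\,S_x=K\,\mathbf X\cdot\mathbf v$ and $\delta\,S_z=-\mathbf Z\cdot\mathbf v$, where

$$
\begin{aligned}
\mathbf X&=\big(\delta+2\eta\cos2\phi+2\cos4\phi,\;\;4\lambda\cos\phi,\;\;-4\Delta\sin\phi\big),\\
\mathbf Z&=\big(\Delta(\delta+2\eta+2),\;\;4\Delta\lambda\cos3\phi,\;\;2(1-\Delta^2-\lambda^2)\sin3\phi-2K^2\sin\phi\big).
\end{aligned}
$$

Write $\mathbf X\times\mathbf Z=(c_0,c_1,c_2)$. *Throughout the insulating region,*

$$
\nu=1\iff \delta\le0\quad\text{or}\quad c_0^2>c_1^2+c_2^2 .\tag{13}
$$

Indeed, $\det S=D/\delta$ with $D<0$, so $S$ is definite for $\delta<0$ and indefinite for $\delta>0$. In the latter case the ellipse encloses the origin exactly when the common zero $(c_1,c_2)/c_0$ of the two affine forms lies inside the unit circle. This covers $K=0$ too, since then $\mathbf Z\cdot\mathbf v$ never vanishes and the inequality fails. Finally, a point with $\delta=0$ moves into $\delta<0$ when $\lambda^2$ and $\Delta^2$ are raised by the same small amount, so it has $\nu=1$. Equations (11) and (13) classify every parameter value as a metal, a trivial insulator or a protected QSH insulator.

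As an example, take the values of Ref. [14], namely $2\phi=0.6\pi$, $\Lambda=1.5$ and $\Delta=1$. With $y=\sin\kappa$ and rounded coefficients, the left side of Eq. (11) minus the right side is

$$
9.268-5.613K^2+1.479K^4+K^6+(4.558-9.708K^2)y+4y^2-3.210\sqrt{1-y^2}.
$$

Using $\sqrt{1-y^2}\le1-y^2/2$ and minimizing over $y$ gives the lower bound $5.13-1.67K^2-2.73K^4+K^6$. This is positive for $|K|\le1.2$. Since $\delta<0$ at $K=0$, the protected phase extends at least to $K=1.2J$, twelve times the rung tunnelling used in Ref. [14]. At $K=1.3J$ the expression is negative for $y=0.85$, so the ladder is metallic there.

The phase also exists without any tilt. For $\Delta=0$, $\phi=\pi/6$ and $\lambda=K=1$ we have $W=13+4y^2>4$ and $\delta=-2$, so $\nu=1$. Here the spin Chern numbers of the legs are not even defined. The symmetry $\sigma_x\mathcal K$ makes the spectrum of $p\sigma_zp$ on the three occupied states at $\kappa=0$ symmetric about zero, so it contains a zero.

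The index can be read from the density profile, without pumping or resolving the legs. Let $Q_x$ be the mean number of atoms on the first $x$ rungs of a half ladder, minus $x$. The end charge, measured with a linearly decreasing envelope, is

$$
Q_{\rm end}=\lim_{\ell\to\infty}\frac1\ell\sum_{x=1}^{\ell}Q_x .
$$

*For a clean insulating ladder with $\beta$ irrational or of even denominator, for every $\theta$ and every termination, symmetric or not,*

$$
Q_{\rm end}=\nu/2\pmod 1 .\tag{14}
$$

To prove this, we first note that

$$
P(\theta)+\sum_{n=1}^x\rho_n(\theta)=P(\theta+2\pi\beta x).\tag{15}
$$

The two sides agree modulo one by (c) and translation covariance. They are continuous and have the same mean, so they agree exactly. The trace in Eq. (7) converges absolutely, so as $x\to\infty$,

$$
Q_x=N+P(\theta+2\pi\beta x)+o(1).\tag{16}
$$

For irrational $\beta$ the arguments are equidistributed, and the average tends to $N+m/2$. For an even denominator they come in pairs separated by $\pi$, and Eq. (5) gives the same value. The latter case is a quantization by a symmetry containing a translation, of the kind found in Ref. [25]. In the incommensurate case no translation compensates the shift of $\theta$, yet the charge is still exactly quantized.

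For irrational $\beta$, Eq. (14) survives even scalar disorder, which violates Eq. (2). Add independent, identically distributed on-site terms $\xi_n=\varepsilon_n+\mathbf b_n\cdot\boldsymbol\sigma$ of norm at most $g_1<g$. Assume that their law is invariant under $\xi_n\to\xi_n^*=-\varepsilon_n+\mathbf b_n\cdot\boldsymbol\sigma$. Sitewise convergence of $\xi$ implies strong convergence of the resolvents. Since $[h,\Pi]$ has finite rank, it also implies trace-norm convergence of $[p,\Pi]$.

Hence $P(\theta)$ extends to a continuous bounded branch $P(\theta,\xi)$ on the compact convex set of configurations. By continuity, $P(\theta,\xi)+P(\theta+\pi,\xi^*)=m$, so the mean of $P$ is still $m/2$. Equations (15) and (16) hold with $\xi$ translated by $x$ on the right. The product of an irrational rotation and a Bernoulli shift is ergodic. Birkhoff's theorem then gives Eq. (14) with probability one, for almost every $\theta$.

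We now include interactions. In Fock space, Eq. (2) becomes the unitary transformation

$$
c_{n,A}\to(-1)^nc_{n,B}^\dagger,\qquad c_{n,B}\to-(-1)^nc_{n,A}^\dagger .
$$

It maps $\mathcal H(\theta)$ to $\mathcal H(\theta+\pi)$ up to a constant and reverses $\hat\rho_n=\Psi_n^\dagger\Psi_n-1$. We add any uniformly bounded, finite-range, number-conserving interaction that is invariant under it, such as $\sum U_{nn'}\hat\rho_n\hat\rho_{n'}$. We assume that for every $\theta$ the infinite ladder has exactly one ground state, with a gap of at least $g$. The particle number is not fixed.

*Under this assumption Eq. (5) still defines an index. If $\nu=1$, the many-body gap of the open ladder $[-L,L]$, minimized over $\theta$, tends to zero as $L\to\infty$.* This holds for any symmetric, number-conserving end terms of bounded range and strength.

The proof uses the dressed charge of Refs. [26,27]. Let $\gamma_s$ be the gauge rotation generated by the formal sum $Q=\sum_{n\ge1}\hat\rho_n$. The current $j=i[\mathcal H,Q]$ is supported near the cut. Choose a real, odd, integrable function $F$ with $\int F(t)e^{iEt}dt=1/(iE)$ for $|E|\ge g$ [28], and set

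$$
\mathcal A=\int dt\,F(t)\,e^{i\mathcal Ht}\,j\,e^{-i\mathcal Ht}.
$$

Let $\mathcal A_\ell$ be the same operator for the cut after rung $\ell$. By the choice of $F$, the ground state $\Omega$ is an eigenvector of $\sum_{n=1}^\ell\hat\rho_n-\mathcal A+\mathcal A_\ell$. By the Lieb-Robinson bound [29], the commutator of $\mathcal A_\ell$ with any finitely supported operator $\mathcal O$ vanishes as $\ell\to\infty$. Thus $\langle[Q-\mathcal A,\mathcal O]\rangle=0$.

The flow generated by $Q-\mathcal A$ therefore preserves the ground state, and it has a self-adjoint generator $\bar Q$ with $\bar Q\Omega=0$. Then $\hat Q=\bar Q+\mathcal A$ generates $\gamma_s$ and has zero mean. A unique ground state is pure, so its representation is irreducible [30]. These two properties consequently fix $\hat Q$, independently of $F$. Since $\gamma_{2\pi}$ is the identity, $e^{2\pi i\hat Q}$ is a number, which we call $e^{2\pi iP}$.

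This definition agrees with Eq. (4) for free fermions. There the Slater state formed from half-ladder projectors on the two sides of the cut is an eigenvector of $\hat Q$, with eigenvalue $\operatorname{Tr}(p'-\tilde p)$. In general,

$$
e^{-2\pi iP}=\langle V\rangle,\qquad V=e^{2\pi i(\hat Q-\mathcal A)}e^{-2\pi i\hat Q}.\tag{17}
$$

The operator $V$ is the ordered exponential of $-i\int_0^{2\pi}\gamma_s(\mathcal A)\,ds$, so it is quasi-local and norm-continuous in $\theta$. Local expectation values are continuous too, because limits of ground states are ground states and the latter are unique. Hence $P$ is continuous in $\theta$, and likewise along deformations that preserve our assumption. The symmetry reverses $\hat Q$, and Eq. (5) follows.

Suppose now that along a sequence $L\to\infty$ the open ladders had a nondegenerate ground state and a gap of at least $g'>0$ for all $\theta$. Choose $F$ for the smaller of $g$ and $g'$. The function $q_L(\theta)=\langle Q\rangle_L$ is continuous and obeys $q_L(\theta+\pi)=-q_L(\theta)$. In the finite system $e^{2\pi iQ}=1$, and the ground state is an eigenvector of the dressed charge with eigenvalue $q_L$. The finite-size version of $V$ therefore has expectation value $e^{2\pi iq_L}$.

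By the Lieb-Robinson bound, this operator converges in norm to $V$. By uniqueness, the finite-size ground states converge locally to the bulk one. Both limits hold along any convergent sequence of phases $\theta_L$, so $e^{2\pi iq_L}\to e^{-2\pi iP}$ uniformly in $\theta$. For large $L$ the continuous function $q_L+P$ thus stays within less than $1/4$ of a single integer $k$. Adding its values at $\theta$ and $\theta+\pi$ gives $|m-2k|<1/2$. Hence $\nu=0$, which proves the claim.

The end charge carries over as well. Take a clean ladder with translation-invariant interactions at fixed $\theta$, and any bounded, finite-range, number-conserving end terms that leave the open ladders uniformly gapped. Their total particle number is an integer. The same limit then gives $Q_x=P(\theta+2\pi\beta x)+o(1)$ modulo one far from both ends. Since $Q_x-Q_{x-1}$ approaches the bulk value $\rho_x$, Eq. (15) shows that the missing integer does not depend on $x$. Equations (16) and (14) follow, with $L\to\infty$ taken first.

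We add three remarks on the scope of these results. First, a real lattice violates Eq. (2) weakly, for instance through a trap or next-neighbour hopping. Suppose a symmetric $h_+(\theta_0)$ has no level in $(-d,d)$, where $0<d\le g$. A finite-range single-particle perturbation of norm below $d$ then changes neither integer in Eq. (8), whatever its symmetry, so the crossings persist. The symmetry thus enforces the momentum separation that was engineered in Ref. [11]. Second, taking this perturbation to be a constant shows that the edge branches cover $(-d,d)$. We do not claim that they span the whole bulk gap for every termination. Third, we use the fact that $\theta$ is an external parameter, so that nothing scatters between different values of it. The results do not cover disorder along the edge of a true two-dimensional lattice. We also have not determined the range of interaction strengths over which the bulk ground state stays unique and gapped.

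In summary, the QSH phase of the bichromatic chiral ladder is a symmetry-protected $\mathbb Z_2$ phase, although it breaks both time reversal and spin conservation. The parity of its spin Chern number decides whether the edge can be gapped, for any modulation and for any disorder in the couplings that keeps the bulk gap open. At period three its boundaries are given exactly by Eqs. (11) and (13), and it survives rung tunnelling stronger than the leg hopping. At incommensurate modulation it binds half an atom to each end, which could be detected by site-resolved imaging of a static ladder.

---

[1] N. R. Cooper, J. Dalibard, and I. B. Spielman, "Topological bands for ultracold atoms," Rev. Mod. Phys. **91**, 015005 (2019).

[2] C. L. Kane and E. J. Mele, "$Z_2$ topological order and the quantum spin Hall effect," Phys. Rev. Lett. **95**, 146802 (2005).

[3] N. Goldman *et al.*, "Realistic time-reversal invariant topological insulators with neutral atoms," Phys. Rev. Lett. **105**, 255302 (2010).

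[4] F. Mei, S.-L. Zhu, Z.-M. Zhang, C. H. Oh, and N. Goldman, "Simulating $Z_2$ topological insulators with cold atoms in a one-dimensional optical lattice," Phys. Rev. A **85**, 013638 (2012).

[5] M. Aidelsburger *et al.*, "Realization of the Hofstadter Hamiltonian with ultracold atoms in optical lattices," Phys. Rev. Lett. **111**, 185301 (2013).

[6] C. Schweizer, M. Lohse, R. Citro, and I. Bloch, "Spin pumping and measurement of spin currents in optical superlattices," Phys. Rev. Lett. **117**, 170405 (2016).

[7] D. N. Sheng, Z. Y. Weng, L. Sheng, and F. D. M. Haldane, "Quantum spin-Hall effect and topologically invariant Chern numbers," Phys. Rev. Lett. **97**, 036808 (2006).

[8] E. Prodan, "Robustness of the spin-Chern number," Phys. Rev. B **80**, 125327 (2009).

[9] Y. Yang, Z. Xu, L. Sheng, B. Wang, D. Y. Xing, and D. N. Sheng, "Time-reversal-symmetry-broken quantum spin Hall effect," Phys. Rev. Lett. **107**, 066602 (2011).

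[10] H. Li, L. Sheng, and D. Y. Xing, "Connection of edge states to bulk topological invariance in a quantum spin Hall state," Phys. Rev. Lett. **108**, 196806 (2012).

[11] C. Hua *et al.*, "Gapless helical edge states without symmetry protection in acoustic metamaterials," arXiv:2612.05660.

[12] M. Atala *et al.*, "Observation of chiral currents with ultracold atoms in bosonic ladders," Nat. Phys. **10**, 588 (2014).

[13] D. Hügel and B. Paredes, "Chiral ladders and the edges of quantum Hall insulators," Phys. Rev. A **89**, 023619 (2014).

[14] E. G. Guan, G. Wang, J. H. Jiang, J. Hu, and R. K. Lee, "Synthesizing the quantum spin Hall phase for ultracold atoms in bichromatic chiral optical ladders," arXiv:1910.13663.

[15] C. Shang, X. Chen, W. Luo, and F. Ye, "Quantum anomalous Hall-quantum spin Hall effect in optical superlattices," Opt. Lett. **43**, 275 (2018).

[16] Y. E. Kraus, Y. Lahini, Z. Ringel, M. Verbin, and O. Zilberberg, "Topological states and adiabatic pumping in quasicrystals," Phys. Rev. Lett. **109**, 106402 (2012).

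[17] C.-T. Hsieh, O. M. Sule, G. Y. Cho, S. Ryu, and R. G. Leigh, "Symmetry-protected topological phases, generalized Laughlin argument, and orientifolds," Phys. Rev. B **90**, 165134 (2014).

[18] Z. Y. Chen, S. A. Yang, and Y. X. Zhao, "Brillouin Klein bottle from artificial gauge fields," Nat. Commun. **13**, 2215 (2022).

[19] R. Xiao and Y. X. Zhao, "Revealing the spatial nature of sublattice symmetry," arXiv:2404.11398; see also "Chern insulators on a twisted Klein bottle," arXiv:2609.18189.

[20] M. P. Zaletel, R. S. K. Mong, and F. Pollmann, "Flux insertion, entanglement, and quantized responses," J. Stat. Mech. (2014) P10007.

[21] D. J. Thouless, "Quantization of particle transport," Phys. Rev. B **27**, 6083 (1983); R. D. King-Smith and D. Vanderbilt, "Theory of polarization of crystalline solids," Phys. Rev. B **47**, 1651 (1993).

[22] T. Kato, "On the adiabatic theorem of quantum mechanics," J. Phys. Soc. Jpn. **5**, 435 (1950).

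[23] J. Avron, R. Seiler, and B. Simon, "The index of a pair of projections," J. Funct. Anal. **120**, 220 (1994).

[24] W. G. Chambers, "Linear-network model for magnetic breakdown in two dimensions," Phys. Rev. **140**, A135 (1965).

[25] M. Pletyukhov *et al.*, "Rational boundary charge in one-dimensional systems with interaction and disorder," arXiv:2004.00463.

[26] S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, "A many-body index for quantum charge transport," Commun. Math. Phys. **375**, 1249 (2020).

[27] A. Kapustin and N. Sopenko, "Hall conductance and the statistics of flux insertions in gapped interacting lattice systems," J. Math. Phys. **61**, 101901 (2020).

[28] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, "Automorphic equivalence within gapped phases of quantum lattice systems," Commun. Math. Phys. **309**, 835 (2012).

[29] B. Nachtergaele, R. Sims, and A. Young, "Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems," Contemp. Math. **717**, 93 (2018).

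[30] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, Berlin, 1997).
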